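\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Uniformly convergent double Fourier series]{Majorization and correction theorems for uniformly convergent double Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B05, 42B08, 42B20}
\keywords{Double Fourier series, uniform convergence, coefficient problem, Menshov's theorem}

\begin{document}

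\begin{abstract}
We extend Kislyakov's majorization and correction theorems to double Fourier series that converge uniformly over squares, or over the dilates of any convex polygon. The bounds in both theorems are shown to be of the optimal order.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study Fourier series that converge uniformly and depend on two variables. In one variable, two theorems of Kislyakov show in a sharp quantitative way that uniform convergence is a very mild restriction, both on the size of the coefficients and on the values of the sum. We are not aware of a version of either theorem for double series. Here we prove both of them for the square partial sums.

More generally, we sum over the dilates of an arbitrary convex polygon. We show that every square summable double sequence is dominated by the coefficients of a series that converges uniformly in this sense. If the sequence is supported in the positive quadrant, the series can be taken to be a power series on the bidisc. We also show that a function bounded by one can be changed on a set of measure $\varepsilon$ so that its series converges uniformly, with partial sums of size $O(\log^2(1/\varepsilon))$. The square of the logarithm is necessary.

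The background is as follows. De Leeuw, Kahane and Katznelson \cite{LKK} proved that every sequence in $\ell^2(\Z)$ is dominated by the Fourier coefficients of a continuous function; a different approach is due to Nazarov \cite{Na}. Kislyakov \cite{Ki2} strengthened this in two separate directions. In one variable the majorant can be a uniformly convergent power series, and in two variables it can be a function in the bidisc algebra, with no control of its partial sums. For related multiplier estimates in several variables, with a logarithmic dependence on the degree, see Defant, Masty\l o and P\'erez \cite{DMP}. The possibility of correcting a function to one with a uniformly convergent series was discovered by Menshov \cite{Me}. The optimal bound $\log(1/\varepsilon)$ for the corrected partial sums in one variable is again due to Kislyakov \cite{Ki1}; see also \cite{Ki3}.

Kislyakov's results on uniform convergence rest on an inequality of Vinogradov \cite{Vi}, which says that the adjoint of Carleson's maximal operator is of weak type $(1,1)$. Polygonal sums do satisfy Carleson's theorem, as shown by Fefferman \cite{Fe}. However, they do not satisfy Vinogradov's inequality. A corner of the polygon produces a bi-parameter singular integral, and already the square Dirichlet kernels are unbounded in weak $L^1$.

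We get around this by never estimating a corner as a whole. As in \cite{Fe}, the frequency plane is cut into the cones over the sides of the polygon. A partial sum in one cone is then the projection onto a triangle, which has one moving edge and two fixed ones. We smooth out one of the fixed edges, and show that what remains of it can be merged with the moving edge into a single operator of weak type $(1,1)$. The other fixed edge stays sharp and is handled by multiplication with an outer function. The idea of pairing a weak type estimate in one direction with an analytic cut-off in another comes from the work on the bidisc by Kislyakov \cite{Ki2} and by Kislyakov and Xu \cite{KX}. Our estimates are invariant under linear changes of variables, so the slopes of the sides need not be rational.

\section{The main theorems}

We work on $\T^2=\R^2/\Z^2$ with the Lebesgue probability measure, and write $e_\xi(x)=e^{2\pi i\xi\cdot x}$. The spectrum of $f$ is $\spec f=\{\xi\in\Z^2:\hat f(\xi)\ne0\}$. The Fourier multiplier with symbol $m$, on the torus or on a Euclidean space, is denoted by $m(D)$.

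Throughout, $K\subset\R^2$ is a closed convex polygon with $\nu$ sides that contains the origin in its interior.

\begin{defn}[Uniformly convergent series]
For $t\ge0$ let
\[
S_tg=\sum_{\xi\in\Z^2\cap tK}\hat g(\xi)e_\xi .
\]
The space $U_K$ consists of the continuous functions $g$ such that $S_tg\to g$ uniformly as $t\to\infty$. Its norm is
\[
\|g\|_K=\sup_{t\ge0}\|S_tg\|_\infty .
\]
\end{defn}

This is a Banach space that contains the trigonometric polynomials, and $\|g\|_\infty\le\|g\|_K$. The square partial sums correspond to $K=[-1,1]^2$.

\begin{thm}[Majorization]\label{thm:maj}
Let $\mathcal C$ be either $\R^2$ or a closed angle with vertex at the origin and non-empty interior. For every $a\in\ell^2(\Z^2\cap\mathcal C)$ there is $F\in U_K$ with $\spec F\subset\mathcal C$ such that
\[
|\hat F(\xi)|\ge|a_\xi|\quad\text{for all }\xi\in\Z^2\cap\mathcal C,
\qquad
\|F\|_K\le C\sqrt{\nu}\,\|a\|_{\ell^2}.
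\]
The constant $C$ is absolute.
\end{thm}

\begin{thm}[Correction]\label{thm:cor}
For every $f\in L^\infty(\T^2)$ and $0<\varepsilon\le1/2$ there is $g\in U_K$ such that
\[
|\{f\ne g\}|\le\varepsilon,
\qquad
\|g\|_K\le C_\nu\log^2(1/\varepsilon)\,\|f\|_\infty .
\]
The constant $C_\nu$ depends only on the number of sides.
\end{thm}

For every polygon, the factors $\sqrt\nu$ (when $\mathcal C=\R^2$) and $\log^2(1/\varepsilon)$ are of the optimal order. This is proved in Section~\ref{sec:sharp}.

\begin{rem}
Take $\mathcal C=[0,\infty)^2$ in Theorem~\ref{thm:maj}. Then $F$ belongs to the bidisc algebra. According as $K$ is the unit ball of $\ell^\infty$ or of $\ell^1$, its Taylor series converges uniformly on the closed bidisc when summed by squares or by total degree. Thus the theorem contains both results of \cite{Ki2} mentioned above.
\end{rem}

\begin{rem}
We make no claims about unrestricted rectangular convergence or about series in three or more variables. The argument below does not cover these cases.
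\end{rem}

\section{Strategy of the proof}

\subsection{Charts}
Both theorems will follow from an approximation result in a single cone. Fix $\vartheta\in C_c^\infty((-1,1))$ such that
\[
0\le\vartheta\le1,\qquad \vartheta(s)+\vartheta(1-s)=1\quad\text{for }0\le s\le1 .
\]

\begin{defn}
A \emph{chart} is a pair $(\ell,h)$ of linearly independent real linear forms on $\R^2$. Its cone and its symbol are
\[
\Gamma=\{0\le h\le\ell\},\qquad
m(\xi)=\begin{cases}\vartheta\big(h(\xi)/\ell(\xi)\big),&\ell(\xi)>0,\\ 0,&\ell(\xi)\le0.\end{cases}
\]
For a trigonometric polynomial $G$ we put
\[
\|G\|_{(\ell)}=\sup_{t\ge0}\|1_{\{\ell\le t\}}(D)G\|_\infty .
\]
\end{defn}

We will repeatedly use the following property of the support of $m$:
\begin{equation}\label{eq:support}
\text{if } h(\xi)\ge0\text{ and }m(\xi)\ne0,\text{ then }\xi\in\Gamma\setminus\{0\}.
\end{equation}

Let $v_1,\dots,v_r,v_{r+1}=v_1$ be points of $\partial K$, listed counterclockwise, among which are all the vertices. Define linear forms $\alpha_j,\beta_j$ by
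\[
\xi=\alpha_j(\xi)v_j+\beta_j(\xi)v_{j+1},
\]
and let $\ell_j=\alpha_j+\beta_j$. The charts $(\ell_j,\beta_j)$ and $(\ell_j,\alpha_j)$ share the cone $\Gamma_j=\{\alpha_j\ge0,\ \beta_j\ge0\}$, and their symbols $m_j$ and $m_j'$ satisfy
\begin{equation}\label{eq:two}
m_j+m_j'=1\quad\text{on }\Gamma_j\setminus\{0\}.
\end{equation}
A point $\xi\in\Gamma_j$ lies in $tK$ exactly when $\ell_j(\xi)\le t$. Hence
\begin{equation}\label{eq:norms}
\|G\|_K=\|G\|_{(\ell_j)}\quad\text{if }\spec G\subset\Gamma_j .
\end{equation}

\begin{prop}\label{prop:core}
Let $(\ell,h)$ be a chart, $4\le q<\infty$ and $0<\delta<1$. If $f\in L^q(\T^2)$ and $\spec f\subset\{h\ge0\}$, then there is a trigonometric polynomial $G$ with $\spec G\subset\Gamma$ such that
\[
\|m(D)f-G\|_2\le\delta\|f\|_q,
\qquad
\|G\|_{(\ell)}\le Cq\,\delta^{-4/q}\|f\|_q .
\]
The constant $C$ is absolute; in particular, it does not depend on the chart.
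\end{prop}

We first derive the main theorems from this proposition. The two iterations are of the kind used in \cite{LKK}, \cite{Ki1} and \cite{Ki2}.

\subsection{Reduction of the majorization theorem}

\begin{lem}\label{lem:step}
Let $b\in\ell^2(\Z^2)$ be supported in $\mathcal C$, and let $0<\delta<1$. There are signs $\sigma_\xi=\pm1$ and a trigonometric polynomial $G$ with $\spec G\subset\mathcal C$ such that
\[
\|\hat G-\sigma b\|_{\ell^2}\le\delta\|b\|_{\ell^2},
\qquad
\|G\|_K\le C\sqrt\nu\,\delta^{-1}\|b\|_{\ell^2}.
\]
\end{lem}

\begin{proof}
Take for the points $v_j$ the vertices of $K$ and the points of $\partial K\cap\partial\mathcal C$. Then $r\le\nu+2$, and $\mathcal C$ is the union of some of the cones $\Gamma_j$. Only these cones are used below. Split $\Z^2\cap\mathcal C\setminus\{0\}$ into disjoint sets $Z_j\subset\Gamma_j$, and put $B_j=\|b1_{Z_j}\|_{\ell^2}$. By Khintchine's inequality we can choose the signs so that
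\[
f_j=\sum_{\xi\in Z_j}\sigma_\xi b_\xi e_\xi
\]
satisfies $\|f_j\|_4\le2B_j$. We take $\sigma_0=1$.

Apply Proposition~\ref{prop:core} to $f_j$ in both charts of $\Gamma_j$, with $q=4$ and with $\delta/8$ in place of $\delta$, and add the two polynomials. By \eqref{eq:two} and \eqref{eq:norms}, the sum $G_j$ has its spectrum in $\Gamma_j$ and satisfies
\[
\|f_j-G_j\|_2\le\tfrac12\delta B_j,\qquad \|G_j\|_K\le C\delta^{-1}B_j .
\]
Let $G=b_0+\sum_jG_j$. The proof of Proposition~\ref{prop:core} gives polynomials without a constant term; in any case, removing that term decreases the error and at most doubles the norm. Every other frequency lies in at most two of the cones, so that
\[
\|\hat G-\sigma b\|_{\ell^2}^2\le2\sum_j\|f_j-G_j\|_2^2\le\delta^2\|b\|_{\ell^2}^2 .
\]
The bound for $\|G\|_K$ follows from $\sum_jB_j\le\sqrt r\,\|b\|_{\ell^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
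Extend $a$ by zero, and assume that $a\ge0$ and $\|a\|_{\ell^2}=1$. Put $\theta_k=1+2^{-k}$ and $F_0=0$. Given $F_k$, let
\[
E_k=\{\xi:|\hat F_k(\xi)|<\theta_ka_\xi\},\qquad d_k=\|a1_{E_k}\|_{\ell^2}.
\]
Apply Lemma~\ref{lem:step} with $b=4a1_{E_k}$ and $\delta=4^{-k-2}$. Call the resulting polynomial $G_k$, and set $F_{k+1}=F_k+G_k$.

Whatever the signs are, we have $|\hat F_k(\xi)+\sigma_\xi b_\xi|\ge\theta_ka_\xi$ for every $\xi$. Outside $E_k$ this is the definition, and on $E_k$ the left side is at least $4a_\xi-2a_\xi$. Consequently
\[
|\hat G_k(\xi)-\sigma_\xi b_\xi|\ge(\theta_k-\theta_{k+1})a_\xi=2^{-k-1}a_\xi,\qquad\xi\in E_{k+1},
\]
and so
\[
d_{k+1}\le2^{k+1}\cdot4^{-k-2}\cdot4d_k=2^{-k-1}d_k .
\]
Thus $d_k\le2^{-k(k+1)/2}$, and
\[
\sum_k\|G_k\|_K\le C\sqrt\nu\sum_k4^kd_k\le C'\sqrt\nu .
\]
The function $F=\sum_kG_k$ belongs to $U_K$ and has its spectrum in $\mathcal C$. If $a_\xi>0$, then $a_\xi>d_k$ for all large $k$, which forces $\xi\notin E_k$. Letting $k\to\infty$ gives $|\hat F(\xi)|\ge a_\xi$.
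\end{proof}

\subsection{Reduction of the correction theorem}

\begin{lem}\label{lem:bounded}
If $\|f\|_\infty\le1$ and $0<\delta\le1/2$, there is a trigonometric polynomial $G$ such that
\[
\|f-G\|_2\le\delta,\qquad\|G\|_K\le C_\nu\log^2(1/\delta).
\]
\end{lem}

\begin{proof}
Now let the points $v_j$ be just the vertices of $K$. By \eqref{eq:support} and \eqref{eq:two}, the function $m_j1_{\{\beta_j\ge0\}}+m_j'1_{\{\alpha_j>0\}}$ is the indicator of the half-open cone $\{\alpha_j>0,\ \beta_j\ge0\}$. These cones partition $\R^2\setminus\{0\}$. Therefore
\begin{equation}\label{eq:split}
f=\hat f(0)+\sum_{j=1}^\nu\big(m_j(D)f_j+m_j'(D)f_j'\big),
\end{equation}
where $f_j=1_{\{\beta_j\ge0\}}(D)f$ and $f_j'=1_{\{\alpha_j>0\}}(D)f$.

For a linear form $h$, the multiplier $-i\operatorname{sgn}h$ is the Hilbert transform along a linear flow on $\T^2$. By M.~Riesz's theorem and transference \cite{CW}, its norm on $L^q$ is at most $Cq$ for $q\ge2$. The multiplier $1_{\{h=0\}}$ is the average over the closure of the flow, and hence a contraction. It follows that $\|f_j\|_q,\|f_j'\|_q\le C_0q$ with an absolute $C_0\ge1$.

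Choose $q=4+\log(1/\delta)$ and $\delta'=\delta/(2\nu C_0q)$. Then $(\delta')^{-4/q}\le C_\nu$. By Proposition~\ref{prop:core} and \eqref{eq:norms}, each of the $2\nu$ terms of the sum in \eqref{eq:split} lies within $\delta/(2\nu)$ in $L^2$ of a polynomial whose norm in $U_K$ is at most $C_\nu q^2$. We add these polynomials and the constant $\hat f(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
Assume that $\|f\|_\infty\le1$, and put $f_0=f$ and $\delta_k=(2^{-k-3}\varepsilon)^{1/2}$. Given $f_k$ with $\|f_k\|_\infty\le2^{-k}$, Lemma~\ref{lem:bounded} provides a polynomial $G_k$ with
\[
\|f_k-G_k\|_2\le2^{-k}\delta_k,\qquad\|G_k\|_K\le C_\nu2^{-k}\log^2(1/\delta_k).
\]
The set $\Omega_k=\{|f_k-G_k|>2^{-k-1}\}$ has measure at most $4\delta_k^2=2^{-k-1}\varepsilon$. We continue with $f_{k+1}=(f_k-G_k)1_{\T^2\setminus\Omega_k}$.

The series $g=\sum_kG_k$ converges in $U_K$, and $\|g\|_K\le C_\nu\log^2(1/\varepsilon)$. Outside $\bigcup_k\Omega_k$, which has measure at most $\varepsilon$, we have $f-\sum_{k<n}G_k=f_n\to0$. So $f=g$ there.
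\end{proof}

\subsection{Plan for the core estimate}
It remains to prove Proposition~\ref{prop:core}. A partial sum of $G$ has its spectrum in the triangle $\{0\le h\le\ell\le t\}$, and each edge of this triangle is treated by its own tool:

\medskip
\begin{center}
\begin{tabular}{l|l|l}
edge & form in which it appears & tool\\ \hline
$\ell=t$ & sharp, depends on $t$ & Carleson's theorem\\
$h=\ell$ & smoothed out by $m$ & Calder\'on--Zygmund theory\\
$h=0$ & sharp, independent of $t$ & outer functions
\end{tabular}
\end{center}
\medskip

The first two rows are combined into one weak type estimate in Section~\ref{sec:weak}. The third row and the duality argument that completes the proof are in Section~\ref{sec:fixed}.

\begin{rem}[Constants]
In the next two sections, $A\lesssim B$ stands for $A\le CB$ with an absolute constant $C$. Auxiliary bump functions such as $\vartheta$ are chosen once, and dependence on them counts as absolute.
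\end{rem}

\section{The moving edge}\label{sec:weak}

We use two known results. The first is Carleson's theorem \cite{Ca} in its form on the line (see \cite{LT}): if $Q_t=1_{(-\infty,t]}(D)$, then
\begin{equation}\label{eq:carleson}
\Big\|\sup_t|Q_tg|\Big\|_{L^2(\R)}\lesssim\|g\|_{L^2(\R)} .
\end{equation}
The second is the vector-valued Calder\'on--Zygmund theorem (see \cite{RRT}), which needs no regularity of the kernel in the first variable.

\begin{thm}\label{thm:cz}
Let $B$ be a finite-dimensional normed space, and let $\mathbf T\colon L^2(\R^n;B)\to L^2(\R^n)$ be linear with norm at most $A$. Suppose that, off the support of the input, $\mathbf T$ is given by a $B^*$-valued kernel $k$ with
\[
\|k(x,y)-k(x,y')\|_{B^*}\le A\frac{|y-y'|}{|x-y|^{n+1}},\qquad|x-y|\ge2|y-y'| .
\]
Then $|\{|\mathbf Tb|>s\}|\le C_nAs^{-1}\|b\|_{L^1(\R^n;B)}$ for all $s>0$, with $C_n$ independent of $B$.
\end{thm}

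Below, $\mathcal T$ is a finite subset of $(0,\infty)$, and we apply this theorem with $B=\ell^1(\mathcal T)$.

\subsection{Estimates on the line and on the plane}
The following is Vinogradov's inequality \cite{Vi} on the line. We recall the short proof.

\begin{lem}\label{lem:vin}
For Schwartz functions $b_t$ on $\R$ and $s>0$,
\[
\Big|\Big\{\Big|\sum_{t\in\mathcal T}Q_tb_t\Big|>s\Big\}\Big|\lesssim\frac1s\sum_{t\in\mathcal T}\|b_t\|_1 .
\]
\end{lem}

\begin{proof}
The sum equals $\mathbf Td$, where $d_t=e_{-t}b_t$ and $\mathbf Td=\sum_te_tQ_0d_t$. The adjoint of $\mathbf T$ sends $g$ to $(e_{-t}Q_tg)_t$. It maps $L^2$ to $L^2(\ell^\infty)$ by \eqref{eq:carleson}. The kernel of $\mathbf T$ is a constant multiple of $(e_t(x)/(x-y))_t$, which has the required regularity in $y$. Hence Theorem~\ref{thm:cz} applies.
\end{proof}

Let $m_0$ be the symbol of the standard chart $(\eta_1,\eta_2)$, and put
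\[
\mu_t(\eta)=m_0(\eta)1_{\{\eta_1\le t\}},\qquad\eta\in\R^2 .
\]
Each of the two factors gives an operator of weak type $(1,1)$, which by itself says nothing about the product. The point is that their singularities are far apart at the scale $t$, so that the product can be rewritten as a sum.

\begin{lem}\label{lem:plane}
For Schwartz functions $b_t$ on $\R^2$ and $s>0$,
\[
\Big|\Big\{\Big|\sum_{t\in\mathcal T}\mu_t(D)b_t\Big|>s\Big\}\Big|\lesssim\frac1s\sum_{t\in\mathcal T}\|b_t\|_1 .
\]
\end{lem}

\begin{proof}
Choose a real $\rho\in C_c^\infty(\R^2)$ that is supported in $\{|\eta|\le1\}$ and equals $1$ on $\{|\eta|\le1/2\}$. The symbol $m_0$ is homogeneous of degree zero and smooth away from the origin. Therefore
\[
\kappa(\eta)=m_0(\eta)\big(\rho(\eta/4)-\rho(\eta)\big)
\]
belongs to $C_c^\infty(\R^2)$. We claim that
\begin{equation}\label{eq:sum}
\mu_t(\eta)=m_0(\eta)\rho(\eta/t)+1_{\{\eta_1\le t\}}\kappa(\eta/t).
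\end{equation}
If $\eta_1>t$, all three terms vanish. If $\eta_1\le t$, the right side equals $m_0(\eta)\rho(\eta/(4t))$. This is $m_0(\eta)$, because $m_0(\eta)\ne0$ implies $|\eta|\le2\eta_1\le2t$.

The second term of \eqref{eq:sum} contributes $\sum_tQ_t\tilde b_t$, where $Q_t$ acts in the first variable and $\tilde b_t=\kappa(D/t)b_t$. Here $\|\tilde b_t\|_1\le\|\check\kappa\|_1\|b_t\|_1$. The required bound follows by applying Lemma~\ref{lem:vin} with the second variable fixed, and then integrating in that variable.

The first term contributes $\mathbf Tb=\sum_tL_t*b_t$, where $\hat L_t=m_0\,\rho(\cdot/t)$. The adjoint of $\mathbf T$ sends $g$ to $(\rho(D/t)m_0(D)g)_t$. All these functions are dominated by a constant times the Hardy--Littlewood maximal function of $m_0(D)g$. So $\mathbf T$ maps $L^2(\ell^1)$ to $L^2$ with an absolute bound. Away from the origin we have $\hat L_t=\sum_{j\ge1}\kappa(\cdot/r_j)$ with $r_j=4^{-j}t$, whence
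\[
|\nabla L_t(y)|\le\sum_{j\ge1}r_j^3\,|(\nabla\check\kappa)(r_jy)|\lesssim|y|^{-3}
\]
uniformly in $t$. Theorem~\ref{thm:cz} now handles this term as well.
\end{proof}

\subsection{Transference to the torus}

\begin{lem}\label{lem:torus}
Let $(\ell,h)$ be a chart with symbol $m$, and suppose that $\mathcal T$ is disjoint from $\ell(\Z^2)$. Let $c_t$ be trigonometric polynomials on $\T^2$ with mean zero, and put
\[
u=\sum_{t\in\mathcal T}(m1_{\{\ell\le t\}})(D)c_t .
\]
Then $|\{|u|>s\}|\lesssim s^{-1}\sum_{t}\|c_t\|_1$ for all $s>0$.
\end{lem}

\begin{proof}
Define a linear map $J\colon\R^2\to\R^2$ by
\[
\xi\cdot Jy=\ell(\xi)y_1+h(\xi)y_2 .
\]
Let $w(y)=e^{-\pi|y|^2}$. For $x\in\T^2$ and $R>0$ consider the Schwartz functions $b_t^x(y)=c_t(x+Jy)w(y/R)$.

If $\xi\in\Z^2\setminus\{0\}$, then $\mu_t$ is continuous at $\eta=(\ell(\xi),h(\xi))$, since $\eta\ne0$ and $\eta_1\ne t$. By dominated convergence,
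\begin{align*}
\mu_t(D)[e_\eta w(\cdot/R)](y)&=e_\eta(y)\int_{\R^2}\mu_t(\eta+\zeta/R)\hat w(\zeta)e_\zeta(y/R)\,d\zeta\\
&=\mu_t(\eta)e_\eta(y)w(y/R)+o(1)
\end{align*}
as $R\to\infty$, uniformly in $y$. Only finitely many frequencies occur in the $c_t$, and so
\[
\sum_t\mu_t(D)b_t^x(y)=u(x+Jy)w(y/R)+o(1)
\]
uniformly in $x$ and $y$.

Fix $s$, and take $R$ so large that the error is less than $e^{-\pi}s/2$. Since $w(y/R)\ge e^{-\pi}$ for $|y|\le R$, Lemma~\ref{lem:plane} gives
\[
\big|\{|y|\le R:|u(x+Jy)|>s\}\big|\lesssim\frac1s\sum_t\int_{\R^2}|c_t(x+Jy)|\,w(y/R)\,dy .
\]
Integrating over $x\in\T^2$ turns this into
\[
\pi R^2|\{|u|>s\}|\lesssim s^{-1}R^2\sum_t\|c_t\|_1.\qedhere
\]
\end{proof}

\section{The fixed edge}\label{sec:fixed}

\subsection{An analytic cut-off}
Projecting the function $u$ of Lemma~\ref{lem:torus} onto the half-plane $\{h\ge0\}$ could destroy its weak type bound. We use instead that the functions with spectrum in this half-plane are closed under multiplication.

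\begin{lem}\label{lem:cut}
Let $A,\tau>0$, and let $u\in C(\T^2)$ satisfy $|\{|u|>s\}|\le A/s$ for all $s>0$. There is a function $\Phi$, which is a uniform limit of trigonometric polynomials with spectrum in $\{h\ge0\}$, such that
\[
|\Phi u|\le\min(|u|,\tau),\qquad\|1-\Phi\|_4^4\le24A/\tau .
\]
\end{lem}

\begin{proof}
The continuous function $v_0=\log^+(|u|/\tau)$ satisfies
\[
\|v_0\|_2^2=\int_0^\infty2s\,|\{|u|>\tau e^s\}|\,ds\le2A/\tau .
\]
By uniform approximation, there is a real trigonometric polynomial $v\ge v_0$ with $\|v\|_2^2\le3A/\tau$. Put
\[
W=\sum_{h(\xi)=0}\hat v(\xi)e_\xi+2\sum_{h(\xi)>0}\hat v(\xi)e_\xi,\qquad\Phi=e^{-W}.
\]
The partial sums of the exponential series have their spectra in $\{h\ge0\}$. Since $v$ is real, we have $\operatorname{Re}W=v$ and $\|W\|_2^2\le2\|v\|_2^2$. The first claim follows from $|\Phi|\le e^{-v_0}$. As $\operatorname{Re}W\ge0$, we also have $|1-\Phi|\le\min(2,|W|)$. Hence $\|1-\Phi\|_4^4\le4\|W\|_2^2\le24A/\tau$.
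\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}
Assume that $\|f\|_q=1$. By \eqref{eq:support}, the spectrum of $m(D)f$ lies in $\Gamma\setminus\{0\}$. For $T\in(0,\infty)\setminus\ell(\Z^2)$, let $X$ be the space of polynomials with spectrum in the finite set
\[
E=\Z^2\cap\Gamma\cap\{0<\ell\le T\}.
\]
Fix $T$ so large that the orthogonal projection $f_0$ of $m(D)f$ onto $X$ satisfies $\|m(D)f-f_0\|_2\le\delta/2$.

It suffices to show that $f_0$ belongs to the compact, convex and balanced set
\[
\{G\in X:\|G\|_{(\ell)}\le\lambda\}+\{H\in X:\|H\|_2\le\delta/2\},\qquad\lambda=Cq\,\delta^{-4/q}.
\]
For $\varphi\in X$ write
\[
\|\varphi\|_*=\sup\{|\pair{G}{\varphi}|:G\in X,\ \|G\|_{(\ell)}\le1\}.
\]
By the separation theorem, our task is to prove that
\begin{equation}\label{eq:dual}
|\pair{f_0}{\varphi}|\le\lambda\|\varphi\|_*+\tfrac12\delta\|\varphi\|_2,\qquad\varphi\in X\setminus\{0\}.
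\end{equation}

We begin by representing $\varphi$ in terms of partial sums. The set $\ell(\Z^2)$ is countable, so we can choose a finite set $\mathcal T\subset(0,T]\setminus\ell(\Z^2)$ that contains $T$ and a point between any two consecutive elements of $\ell(E)$. Then
\[
G\mapsto\big(1_{\{\ell\le t\}}(D)G\big)_{t\in\mathcal T}
\]
embeds $(X,\|\cdot\|_{(\ell)})$ isometrically into $C(\T^2\times\mathcal T)$. The Hahn--Banach and Riesz theorems give measures $c_t$ on $\T^2$, with total variations adding up to $\|\varphi\|_*$, such that
\begin{equation}\label{eq:rep}
\hat\varphi(\xi)=\sum_{t\in\mathcal T}1_{\{\ell(\xi)\le t\}}\hat c_t(\xi),\qquad\xi\in E .
\end{equation}
Let $V$ be a product of two de la Vall\'ee Poussin kernels with $\hat V=1$ on $E\cup\{0\}$ and $\|V\|_1\le9$. Replacing $c_t$ by $(V-1)*c_t$ preserves \eqref{eq:rep}. So we may assume that the $c_t$ are trigonometric polynomials with mean zero, and that $\sum_t\|c_t\|_1\le10\|\varphi\|_*$.

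Define $u$ as in Lemma~\ref{lem:torus}. That lemma gives
\begin{equation}\label{eq:weak}
|\{|u|>s\}|\le A/s\quad\text{for all }s>0,\qquad A=C\|\varphi\|_* .
\end{equation}
Moreover,
\begin{equation}\label{eq:half}
\spec\big(u-m(D)\varphi\big)\subset\{h<0\}.
\end{equation}
Indeed, let $h(\xi)\ge0$. If $m(\xi)=0$ or $\ell(\xi)>T$, then $\hat u(\xi)$ and $m(\xi)\hat\varphi(\xi)$ both vanish. Otherwise $\xi\in E$ by \eqref{eq:support}, and the two numbers agree by \eqref{eq:rep}.

Let $\Phi$ be given by Lemma~\ref{lem:cut} with $\tau=24A(2/\delta)^4$, so that $\|1-\Phi\|_4\le\delta/2$. The product $\Phi f$ has its spectrum in $\{h\ge0\}$. By \eqref{eq:half}, it is orthogonal to $u-m(D)\varphi$. Therefore
\begin{equation}\label{eq:pairing}
\pair{f_0}{\varphi}=\pair{f}{m(D)\varphi}=\pair{(1-\Phi)f}{m(D)\varphi}+\pair{\Phi f}{u}.
\end{equation}
The first term on the right is at most
\[
\|1-\Phi\|_4\|f\|_4\|\varphi\|_2\le\tfrac12\delta\|\varphi\|_2
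\]
in absolute value. For the second, let $p=q/(q-1)$. From \eqref{eq:weak} we get
\[
\|\Phi u\|_p^p\le p\int_0^\tau s^{p-1}\,\frac As\,ds=qA\tau^{p-1}.
\]
H\"older's inequality now yields
\[
|\pair{\Phi f}{u}|\le\|\Phi u\|_p\le qA(\tau/A)^{1/q}\lesssim q\,\delta^{-4/q}\|\varphi\|_* .
\]
Inserting the two bounds into \eqref{eq:pairing} proves \eqref{eq:dual}. This establishes Proposition~\ref{prop:core}, and with it Theorems~\ref{thm:maj} and~\ref{thm:cor}. \qed

\section{Necessity of the factors $\sqrt\nu$ and $\log^2(1/\varepsilon)$}\label{sec:sharp}

In this section $\ell_1,\dots,\ell_\nu$ are the linear forms that equal $1$ on the respective sides of $K$. We put $|\xi|_K=\max_j\ell_j(\xi)$, so that $tK=\{|\xi|_K\le t\}$.

\subsection{The number of sides}
The lower bound for majorization is the classical Riesz product argument for Sidon sets, applied in a thin polygonal annulus.

\begin{prop}
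There is a finitely supported $a\ne0$ on $\Z^2$ such that every $F\in U_K$ with $|\hat F|\ge|a|$ satisfies $\|F\|_K\ge\frac14\sqrt{\nu/2}\,\|a\|_{\ell^2}$.
\end{prop}

\begin{proof}
By convexity, $K$ has $M\ge\nu/2$ pairwise non-parallel sides. Pick a point $p_i$ on each of them, and write $n\cdot p=\sum_in_ip_i$ for $n\in\{-1,0,1\}^M$.

Suppose that $n$ has at least two non-zero entries. For each $j$, one of the sides involved is not parallel to the $j$th side. So $\ell_j(n\cdot p)$ is a non-constant affine function of the positions of the points. Hence we can choose the points so that $n\cdot p\notin\partial K\cup\{0\}$ for all such $n$.

Take $0<\eta<1/2$ so small that none of the numbers $|n\cdot p|_K$ lies in $[1-2\eta,1+2\eta]\setminus\{1\}$. Let $\gamma_i\in\Z^2$ be a nearest lattice point to $Rp_i$. For large $R$ the $\gamma_i$ are distinct, and $n\cdot\gamma\ne0$ for $n\ne0$. Moreover, the annulus
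\[
\{(1-\eta)R<|\xi|_K\le(1+\eta)R\}
\]
contains every $\gamma_i$, but no $n\cdot\gamma$ for which $n$ has two or more non-zero entries.

Let $H=S_{(1+\eta)R}F-S_{(1-\eta)R}F$. For unimodular numbers $z,\omega_1,\dots,\omega_M$, the product
\[
\Pi_z=\prod_{i=1}^M\big(1+\operatorname{Re}(z\omega_ie_{\gamma_i})\big)
\]
is non-negative and has integral one. Thus $|\pair{H}{\Pi_z}|\le2\|F\|_K$. Expanding the product gives
\[
\pair{H}{\Pi_z}=\frac{\bar z}2\sum_i\bar\omega_i\hat F(\gamma_i)+\frac z2\sum_i\omega_i\hat H(-\gamma_i).
\]
Multiply by $z$, average over the unit circle, and optimize over the $\omega_i$. The result is $\sum_i|\hat F(\gamma_i)|\le4\|F\|_K$. So we can take for $a$ the indicator of $\{\gamma_1,\dots,\gamma_M\}$.
\end{proof}

\subsection{The second logarithm}
The additional logarithm, as compared with one variable, is caused by the corners of $K$.

\begin{prop}
There are $c_K,\varepsilon_K>0$ with the following property. For $0<\varepsilon<\varepsilon_K$ there is a trigonometric polynomial $f$ with $\|f\|_\infty\le1$ such that every $g\in U_K$ with $|\{f\ne g\}|\le\varepsilon$ satisfies $\|g\|_K\ge c_K\log^2(1/\varepsilon)$.
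\end{prop}

\begin{proof}
All constants in this proof may depend on $K$. Let $v$ be a vertex, and number the sides so that $\ell_1(v)=\ell_2(v)=1$. Then $\ell_1$ and $\ell_2$ are linearly independent, and $\ell_j(v)<1$ for $j\ge3$.

Let $\psi\in C_c^\infty((-2,2))$ be even, non-increasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. For large $N$ put
\[
b(s)=\frac{\psi(s/N)-\psi(s)}{s},\qquad P=\sum_{\xi\in\Z^2}b(\ell_1(\xi))\,b(\ell_2(\xi))\,e_\xi .
\]
The function $b$ is odd, non-negative for $s>0$, equal to $1/s$ on $[2,N]$, and supported in $\{1\le|s|\le2N\}$. Its inverse Fourier transform is
\[
\check b(y)=2\pi i\int_y^{Ny}\check\psi(s)\,ds,
\]
since the two sides vanish at the origin and have the same derivative. Hence $|\check b(y)|\le C(1+|y|)^{-3}$ uniformly in $N$. Poisson summation then gives $\|P\|_\infty\le C_1$, with $C_1$ independent of $N$.

Let $P_-$ be the part of $P$ with frequencies in $\{\ell_1<0,\ \ell_2<0\}$. Its coefficients are non-negative. For all sufficiently large $i$ and $j$, the parallelogram
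\[
\{2^i\le-\ell_1<2^{i+1},\ 2^j\le-\ell_2<2^{j+1}\}
\]
contains at least $c2^{i+j}$ lattice points. Summing over these parallelograms gives $P_-(0)\ge c\log^2N$. All frequencies of $P_-$ have length $O(N)$, so $\operatorname{Re}P_-\ge\frac12P_-(0)$ on a disc $\Delta$ about the origin of radius $c/N$. We choose $N$ to be a small constant multiple of $\varepsilon^{-1/2}$, so that $|\Delta|\ge\varepsilon$.

By Dirichlet's approximation theorem, there are arbitrarily large $t$ and points $n\in\Z^2$ with $|\ell_j(n-tv)|<1$ for all $j$. Let $\xi\in\spec P$. For $j\ge3$ we have $\ell_j(n+\xi)<t$ once $t$ is large. For $j=1,2$ we have $|\ell_j(\xi)|\ge1$, so that $\ell_j(n+\xi)\le t$ exactly when $\ell_j(\xi)<0$. Thus $f=e_nP/C_1$ satisfies $S_tf=e_nP_-/C_1$, and in particular
\[
|S_tf|\ge c\log^2N\quad\text{on }\Delta .
\]

Let $g$ be as in the statement, and put $\Lambda=\|g\|_K$. The function $f-g$ is bounded by $1+\Lambda$ and vanishes outside a set of measure at most $\varepsilon$. Therefore
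\[
|\Delta|^{1/2}\big(c\log^2N-\Lambda\big)\le\|S_t(f-g)\|_2\le\|f-g\|_2\le(1+\Lambda)\varepsilon^{1/2}.
\]
Since $|\Delta|\ge\varepsilon$, we conclude that $2\Lambda+1\ge c\log^2N$. For small $\varepsilon$ this is the asserted bound.
\end{proof}

\begin{thebibliography}{DMP}

\bibitem[Ca]{Ca} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem[CW]{CW} R. R. Coifman and G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1977.

\bibitem[DMP]{DMP} A. Defant, M. Masty\l o and A. P\'erez, \emph{Variants of a multiplier theorem of Kislyakov}, arXiv:2107.10131.

\bibitem[Fe]{Fe} C. Fefferman, \emph{On the convergence of multiple Fourier series}, Bull. Amer. Math. Soc. \textbf{77} (1971), 744--745.

\bibitem[Ki1]{Ki1} S. V. Kislyakov, \emph{Quantitative aspect of correction theorems}, Zap. Nauchn. Sem. LOMI \textbf{92} (1979), 182--191.

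\bibitem[Ki2]{Ki2} S. V. Kislyakov, \emph{Fourier coefficients of boundary values of functions that are analytic in the disc and bidisc}, Trudy Mat. Inst. Steklov. \textbf{155} (1981), 77--94.

\bibitem[Ki3]{Ki3} S. V. Kislyakov, \emph{A sharp correction theorem}, Studia Math. \textbf{113} (1995), 177--196.

\bibitem[KX]{KX} S. V. Kislyakov and Q. Xu, \emph{Real interpolation and singular integrals}, Algebra i Analiz \textbf{8} (1996), no.~4, 75--109.

\bibitem[LT]{LT} M. Lacey and C. Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

\bibitem[LKK]{LKK} K. de Leeuw, J.-P. Kahane and Y. Katznelson, \emph{Sur les coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 1001--1003.

\bibitem[Me]{Me} D. Menshov, \emph{Sur la convergence uniforme des s\'eries de Fourier}, Mat. Sb. \textbf{11(53)} (1942), 67--96.

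\bibitem[Na]{Na} F. L. Nazarov, \emph{The Bang solution of the coefficient problem}, Algebra i Analiz \textbf{9} (1997), no.~2, 272--287.

\bibitem[RRT]{RRT} J. L. Rubio de Francia, F. J. Ruiz and J. L. Torrea, \emph{Calder\'on--Zygmund theory for operator-valued kernels}, Adv. Math. \textbf{62} (1986), 7--48.

\bibitem[Vi]{Vi} S. A. Vinogradov, \emph{Convergence almost everywhere of Fourier series of functions in $L^2$ and the behavior of the coefficients of uniformly convergent Fourier series}, Dokl. Akad. Nauk SSSR \textbf{230} (1976), 508--511.

\end{thebibliography}

\end{document}
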